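\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\prb}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Sparse Blind Deconvolution and Demixing Without a Dual Certificate}
\author{Claude}
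\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Flinth's theorem on stable and robust sparse deconvolution and demixing by $\ell_{1,2}$-minimization [\emph{Adv. Comput. Math.}, 2018]. By Wick's formula, the centered Gram matrix of the measurement map on a fixed set of columns has trace moments dominated by those of a small centered Wishart matrix. The resulting tail bound survives a union bound over all supports. No dual certificate and no matrix concentration inequality is needed. The proof also strengthens the theorem: recovery is uniform, fewer measurements suffice, and the error bound improves by the square root of the sparsity.
\end{abstract}

\section{Introduction}

Suppose that $r$ unknown signals $x_i\in\C^q$ pass through unknown filters $w_i \in \C^q$, and that a receiver records only
\begin{align*}
	v=\sum_{i\in[r]} w_i * x_i, \qquad [r]=\{1,\dots,r\}.
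\end{align*}
\emph{Blind deconvolution and demixing} asks for the pairs $(w_i,x_i)$, up to scaling. One usually places the filters and signals in known subspaces. Their Fourier coefficients then have the form $\hat w_i(\ell)=(b^i_\ell)^*f_i$ and $\hat x_i(\ell)=c_i^{T}a^i_\ell$, with known vectors $b^i_\ell\in\C^{k_i}$ and $a^i_\ell\in\C^{n_i}$. As in (Ahmed, Recht and Romberg 2014 \cite{ARR}), we take the matrices $Z_i=f_ic_i^T$ as the unknowns. The convolution theorem gives $\hat v=\calA(\calZ)$, where
\begin{align*}
	\calA(\calZ)=\Big(\sum_{i\in[r]}(b^i_\ell)^*Z_i\,a^i_\ell\Big)_{\ell\in[q]},\qquad \calZ=(Z_i)_{i \in [r]}\in\bigoplus_{i\in[r]}\C^{k_i,n_i}.
\end{align*}

If the $c_i$ are sparse, most columns of $\calZ$ vanish. Let $\norm{\calZ}_{1,2}$ be the sum of the Euclidean norms of all columns of all $Z_i$. Given data $y$ with noise level $\sigma\geq0$, one solves
\begin{align}
	\min\norm{\calZ}_{1,2}\ \text{ subject to }\ \norm{\calA(\calZ)-y}_2\leq\sigma. \tag{$\calP_{1,2}^\sigma$}
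\end{align}
The main theorem of (Flinth 2018 \cite[Theorem 2.1]{Flinth}) says that this program recovers column-sparse tuples stably and robustly when the $a^i_\ell$ are Gaussian and the $b^i_\ell$ form well-spread Parseval frames. Its proof computes a subdifferential, derives a recovery criterion from it and constructs a dual certificate. The criterion is then verified by three applications of a matrix Bernstein inequality for unbounded summands, which require estimates of Orlicz norms and matrix variances.

We replace these steps by one comparison. As far as trace moments are concerned, the worst frame is a repeated orthonormal basis, and for that frame $\calA$ splits into ordinary Gaussian matrices. The textbook argument for Gaussian compressed sensing therefore carries over to $\calA$. The only results we import are Wick's formula and the volume bound for nets of a sphere.

After a look at the literature, we state the theorem in Section \ref{sec:MainResult} and deduce it from three lemmas. These are proved in Section \ref{sec:Proofs}.

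\subsection{Related work}

The certificate argument in \cite{Flinth} extends the analysis of $\ell_1$-minimization for $r=1$ in (Ling and Strohmer 2015 \cite{LS}). Guarantees for $\ell_{1,2}$-minimization with $r=1$ and exactly sparse signals also appear in (Xie, Wakin and Tang 2019 \cite{XWT}). That proof again uses a certificate, and it quotes its isometry estimate from \cite{LS}. All three papers treat one fixed signal at a time.

Uniform guarantees are known for related models, such as fusion frame measurements (Ayaz, Dirksen and Rauhut 2014 \cite{ADR}) and block diagonal matrices (Koep, Behboodi and Mathar 2019 \cite{KBM}). The closest is (Flinth, Roth and Wunder 2022 \cite{FRW}). It proves a restricted isometry property for a single convolution of a $k$-sparse filter with an encoded $s$-sparse signal, when $q\gtrsim k\log^2(k)\log(q)\log(qn)+ks\log(n)$. These works rest on chaining bounds for suprema of chaos processes.

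Several of our ingredients are borrowed. The passage from restricted isometry to recovery is the argument of (Cand\`es, Romberg and Tao 2006 \cite{CRT}), with a block version in (Eldar and Mishali 2009 \cite{EM}). Nets and a union bound over supports are used as in (Baraniuk, Davenport, DeVore and Wakin 2008 \cite{BDDW}). The idea of comparing trace moments with those of a smaller i.i.d.\ matrix comes from (Bandeira and van Handel 2016 \cite{BvH}). In (Brailovskaya and van Handel 2024 \cite{BrvH}), Wick's formula is used to show that block diagonal matrices are extremal. Those two comparisons require independent entries, which the matrix of $\calA$ does not have. We handle the dependence by Lemma \ref{lem:partition}, a variant of the row and column estimates for pairings in (Haagerup and Thorbj\o rnsen 1999 \cite{HT}; Buchholz 2001 \cite{Buchholz}). Our contribution is the comparison for $\calA$ in Lemma \ref{lem:comparison} and the proof built on it.

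\section{Main Result}\label{sec:MainResult}

Put $n=\sum_{i}n_i$ and $k^*=\max_ik_i$, and number the columns of a tuple consecutively by $j\in[n]$. For $\calS\subseteq[n]$, the tuple $\calZ_\calS=\calP_\calS\calZ$ is obtained by setting the columns outside $\calS$ to zero. We write $\norm{\cdot}_F$ for the Frobenius norm and $\norm{\cdot}$ for the operator norm. Fix a total sparsity $s\in[n]$ and $\epsilon\in(0,1)$. Our assumptions are the following.

\begin{enumerate}[(a)]
	\item {\bf Gaussian vectors.} The entries of the $a^i_\ell$ are independent standard Gaussians over $\K$, where $\K=\R$ or $\K=\C$. (A standard complex Gaussian has independent $N(0,\frac12)$ real and imaginary parts.)
	\item {\bf Parseval frames.} $\sum_{\ell\in[q]}b^i_\ell(b^i_\ell)^*=\id$ for every $i$.
	\item {\bf Incoherence.} $\norm{b^i_\ell}_2^2\leq\mu_+^2k_i/q$ for all $i$ and $\ell$.
	\item {\bf Number of measurements.} With a universal constant $C$,
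	\begin{align*}
		q\geq C\mu_+^2k^*\left(s\log\left(\tfrac{en}{s}\right)+\log\left(\tfrac{k^*}{\epsilon}\right)\right).
	\end{align*}
\end{enumerate}
The proof works with $C=2^{17}$, which we have not tried to optimize.

\begin{theo}\label{th:main}
	Assume (a) to (d). With probability larger than $1-\epsilon$, the following holds simultaneously for all tuples $\calZ_0$, all $\calS\subseteq[n]$ with $\abs{\calS}\leq s$, and all $y$ and $\sigma$ with $\norm{\calA(\calZ_0)-y}_2\leq\sigma$. Every solution $\calZ^*$ of $\calP_{1,2}^\sigma$ satisfies
	\begin{align}\label{eq:error}
		\norm{\calZ^*-\calZ_0}_F\leq\frac{\norm{\calP_{\calS^c}\calZ_0}_{1,2}}{\sqrt s}+8\sigma.
	\end{align}
	In particular, each $\calZ_0$ with at most $s$ nonzero columns is the unique solution of $\calP_{1,2}^0$ for $y=\calA(\calZ_0)$.
\end{theo}

\begin{rem}
	This contains \cite[Theorem 2.1]{Flinth}. There, $\calS$ consists of $s_i$ columns of the $i$-th matrix and $s=\sum_is_i$. The hypotheses are (a) to (c), a lower bound $\norm{b^i_\ell}_2^2\geq\mu_-^2k_i/q$, and
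	\begin{align}
		q\gtrsim\mu_+^2k^*s\,\log\left(1+\tfrac{\mu_+^4k^*\sum_is_ik_i}{\mu_-^2\min_ik_i}\right)\log\left(\tfrac{nk^*}{\epsilon}\right). \tag{d$'$}
	\end{align}
	The conclusions are exact recovery with probability larger than $1-\epsilon$, and the error bound $C_1\norm{\calP_{\calS^c}\calZ_0}_{1,2}+(C_2+C_3\sqrt s)\sigma$ with probability larger than $1-3\epsilon$. Both follow from \eqref{eq:error}, so we only need to compare (d$'$) with (d).

	Taking traces in (b) gives $\mu_-\leq1\leq\mu_+$, so for $s\geq1$ the first logarithm in (d$'$) is at least $\log2$. If moreover $nk^*/\epsilon\geq2$, then
	\begin{align*}
		s\log\left(\tfrac{en}{s}\right)+\log\left(\tfrac{k^*}{\epsilon}\right)\leq s\left(1+\log\left(\tfrac{nk^*}{\epsilon}\right)\right)\leq3s\log\left(\tfrac{nk^*}{\epsilon}\right),
	\end{align*}
	and (d$'$) implies (d). The excluded cases are trivial. For $s=0$, minimality gives $\norm{\calZ^*-\calZ_0}_F\leq2\norm{\calZ_0}_{1,2}$. For $nk^*/\epsilon<2$, we have $n=k^*=1$, so $\calA$ is almost surely injective, and $1-3\epsilon<0$.
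\end{rem}

\subsection{Outline of the proof}

The first lemma is deterministic. It asks only that $\calA$ roughly preserve the norms of sparse tuples.

\begin{lem}\label{lem:det}
	Suppose that $\frac12\norm{\calZ}_F\leq\norm{\calA(\calZ)}_2\leq\frac32\norm{\calZ}_F$ whenever $\calZ$ has at most $256s$ nonzero columns. Then \eqref{eq:error} holds for all $\calZ_0,\calS,y,\sigma$ and $\calZ^*$ as in Theorem \ref{th:main}.
\end{lem}

To check this hypothesis, we write $\calA$ column by column. If column $j\in[n]$ of $\calZ$ is the $\kappa$-th column of $Z_i$, call it $z_j$ and set $a_{\ell j}=a^i_\ell(\kappa)$ and $b_{\ell j}=b^i_\ell$. Let
\begin{align*}
	m=\left\lfloor \frac{q}{\mu_+^2k^*}\right\rfloor,
\end{align*}
which is positive by (d). The $a_{\ell j}$ are independent standard Gaussians, and
\begin{align}\label{eq:model}
	\calA(\calZ)_\ell=\sum_{j\in[n]}a_{\ell j}\,b_{\ell j}^*z_j,\qquad\sum_{\ell\in[q]}b_{\ell j}b_{\ell j}^*=\id,\qquad\norm{b_{\ell j}}_2^2\leq\frac1m.
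\end{align}
For a set $T\subseteq[n]$ of size $t\geq1$, let $\calA_T$ be the restriction of $\calA$ to the tuples supported on $T$. We compare
\begin{align*}
	X_T=\calA_T^*\calA_T-\id\qquad\text{with}\qquad Y=\tfrac1mG^*G-\id,
\end{align*}
where $G\in\K^{m,t}$ has independent standard Gaussian entries.

\begin{lem}\label{lem:comparison}
	For every integer $p\geq0$, we have $\E\tr X_T^p\leq k^*\,\E\tr Y^p$.
\end{lem}

Equality holds when $r=1$, $\mu_+=1$ and the frame consists of $m$ copies of an orthonormal basis scaled by $m^{-1/2}$. In that case $X_T$ is a direct sum of $k^*$ independent copies of $Y$. Since $Y$ is only a $t\times t$ matrix, a net argument turns the lemma into a tail bound.

\begin{lem}\label{lem:tail}
	For $0<\delta\leq1$, we have $\prb{\norm{X_T}\geq\delta}\leq k^*\exp\left(6t-\delta^2m/32\right)$.
\end{lem}

The exponent here is of order $m$, whereas the Bernstein bound in \cite{Flinth} gives at best order $m/t$. This gain pays for a union bound over all supports, which is why no certificate is needed.

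\begin{proof}[Proof of Theorem \ref{th:main}]
	Let $t=\min(256s,n)$ and $L=s\log(en/s)+\log(k^*/\epsilon)\geq1$. By (d), $m\geq(C-1)L$. There are at most $(en/t)^t\leq(en/s)^t$ sets $T$ of size $t$, so Lemma \ref{lem:tail} gives
	\begin{align*}
		\prb{\max_{\abs{T}=t}\norm{X_T}\geq\tfrac34}\leq k^*\left(\tfrac{en}{s}\right)^{7t}e^{-9m/512}\leq\epsilon\,e^{1792L-9m/512}<\epsilon.
	\end{align*}
	Outside this event, $\frac14\norm{\calZ}_F^2\leq\norm{\calA(\calZ)}_2^2\leq\frac74\norm{\calZ}_F^2$ for all $\calZ$ with at most $256s$ nonzero columns. Lemma \ref{lem:det} now yields \eqref{eq:error}. For the last claim, a minimizer exists by coercivity, and \eqref{eq:error} with $\sigma=0$ and $\calS$ the support of $\calZ_0$ forces it to equal $\calZ_0$.
\end{proof}

\section{Proofs}\label{sec:Proofs}

We prove the three lemmas in the order in which they were stated.

\subsection{Lemma \ref{lem:det}}

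\begin{proof}
	Put $\calH=\calZ^*-\calZ_0$ and $\eta=\norm{\calP_{\calS^c}\calZ_0}_{1,2}$. Since $\calZ_0$ is feasible, $\norm{\calA(\calH)}_2\leq2\sigma$ and
	\begin{align*}
		\norm{\calP_\calS\calZ_0}_{1,2}+\eta\geq\norm{\calZ_0+\calH}_{1,2}\geq\norm{\calP_\calS\calZ_0}_{1,2}-\norm{\calH_\calS}_{1,2}+\norm{\calH_{\calS^c}}_{1,2}-\eta.
	\end{align*}
	Hence $\norm{\calH}_{1,2}\leq2\norm{\calH_\calS}_{1,2}+2\eta\leq2\sqrt s\,\norm{\calH}_F+2\eta$.

	Sort the columns of $\calH$ by decreasing norm and cut the list into groups $T_0,T_1,\dots$ of size $256s$, the last possibly smaller. For $i\geq1$, no column norm in $T_i$ exceeds the average column norm in $T_{i-1}$. Thus $\norm{\calH_{T_i}}_F\leq\norm{\calH_{T_{i-1}}}_{1,2}/(16\sqrt s)$, and
	\begin{align*}
		\rho:=\sum_{i\geq1}\norm{\calH_{T_i}}_F\leq\frac{\norm{\calH}_{1,2}}{16\sqrt s}\leq\frac18\left(\norm{\calH}_F+\frac{\eta}{\sqrt s}\right).
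	\end{align*}
	The hypothesis, applied to each group, gives
	\begin{align*}
		\norm{\calH_{T_0}}_F\leq2\norm{\calA(\calH_{T_0})}_2\leq2\left(\norm{\calA(\calH)}_2+\tfrac32\rho\right)\leq4\sigma+3\rho.
	\end{align*}
	Therefore $\norm{\calH}_F\leq4\sigma+4\rho\leq4\sigma+\frac12\left(\norm{\calH}_F+\eta/\sqrt s\right)$, which rearranges to \eqref{eq:error}.
\end{proof}

\subsection{Two Elementary Tools}

Let $\xi_1,\dots,\xi_{2p}$ be centered and jointly Gaussian. Wick's formula (Isserlis 1918 \cite{Isserlis}) states that $\E(\xi_1\cdots\xi_{2p})=\sum_\gamma\prod_{\{v,w\}\in\gamma}\E(\xi_v\xi_w)$, where $\gamma$ runs over the partitions of $[2p]$ into pairs. By multilinearity it also holds for complex-valued variables. We need its centered form
\begin{align}\label{eq:wick}
	\E\prod_{u\in[p]}\big(\xi_{2u-1}\xi_{2u}-\E(\xi_{2u-1}\xi_{2u})\big)=\sum_{\gamma\in\Gamma}\prod_{\{v,w\}\in\gamma}\E(\xi_v\xi_w),
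\end{align}
where $\Gamma$ is the set of pairings with no pair of the form $\{2u-1,2u\}$. To obtain it, expand the left side and apply Wick's formula to each term. A pairing with exactly $d$ such pairs receives the coefficient $(1-1)^d$, which vanishes unless $d=0$.

The second tool is deterministic. For a partition $\pi$ of $[p]$ with $\abs{\pi}$ classes and $\bl=(\ell_1,\dots,\ell_p)\in[q]^p$, write $\bl\sim\pi$ if $u\mapsto\ell_u$ is constant on each class. Different classes may share a value.

\begin{lem}\label{lem:partition}
	Let $M_{u,\ell}\in\C^{d_u,d_{u+1}}$, for $u\in[p]$ and $\ell\in[q]$, satisfy
	\begin{align*}
		\norm{M_{u,\ell}}\leq\frac1m,\qquad\Big\Vert\sum_\ell M_{u,\ell}M_{u,\ell}^*\Big\Vert\leq\frac1m,\qquad\Big\Vert\sum_\ell M_{u,\ell}^*M_{u,\ell}\Big\Vert\leq\frac1m.
	\end{align*}
	Then, for every partition $\pi$ of $[p]$ without singletons,
	\begin{align*}
		\Big\Vert\sum_{\bl\sim\pi}M_{1,\ell_1}\cdots M_{p,\ell_p}\Big\Vert\leq m^{\abs{\pi}-p}.
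	\end{align*}
\end{lem}

\begin{proof}
	We write the sum as a single product. Give each class of $\pi$ its own factor in $(\C^q)^{\otimes\abs{\pi}}$. Let $E_{u,\ell}$ act on the factor of the class of $u$ as
	\begin{align*}
		e_1e_\ell^*,\qquad e_\ell e_\ell^*\qquad\text{or}\qquad e_\ell e_1^*,
	\end{align*}
	according to whether $u$ is the first, an intermediate or the last element of its class, and as the identity on the other factors. The product $E_{1,\ell_1}\cdots E_{p,\ell_p}$ equals $(e_1e_1^*)^{\otimes\abs{\pi}}$ if $\bl\sim\pi$, and is zero otherwise. So the matrices $N_u=\sum_\ell M_{u,\ell}\otimes E_{u,\ell}$ satisfy
	\begin{align*}
		N_1\cdots N_p=\Big(\sum_{\bl\sim\pi}M_{1,\ell_1}\cdots M_{p,\ell_p}\Big)\otimes(e_1e_1^*)^{\otimes\abs{\pi}}.
	\end{align*}
	Up to identity factors and zero blocks, $N_u$ is in the three cases the block row, the block diagonal matrix or the block column formed by $M_{u,1},\dots,M_{u,q}$. By hypothesis its norm is at most $m^{-1/2}$, $m^{-1}$ or $m^{-1/2}$, respectively. A class of size $c$ thus contributes at most $m^{1-c}$ to $\prod_u\norm{N_u}$, and multiplying over the classes gives the claim.
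\end{proof}

\subsection{Comparing the Moments}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
	The case $p=0$ holds because $X_T$ acts on a space of dimension at most $k^*t$. Let $p\geq1$. By \eqref{eq:model}, the blocks of $X_T$ are
	\begin{align}\label{eq:blocks}
		(X_T)_{jj'}=\sum_{\ell\in[q]}\left(\overline{a_{\ell j}}\,a_{\ell j'}-\delta_{jj'}\right)b_{\ell j}b_{\ell j'}^*,\qquad j,j'\in T.
	\end{align}
	For $\bj=(j_1,\dots,j_p)\in T^p$, set $j_{p+1}=j_1$ and $M^{\bj}_{u,\ell}=b_{\ell j_u}b_{\ell j_{u+1}}^*$. Then
	\begin{align*}
		\E\tr X_T^p=\sum_{\bj\in T^p}\sum_{\bl\in[q]^p}\E\Big(\prod_{u\in[p]}\big(\overline{a_{\ell_uj_u}}\,a_{\ell_uj_{u+1}}-\delta_{j_uj_{u+1}}\big)\Big)\tr\big(M^{\bj}_{1,\ell_1}\cdots M^{\bj}_{p,\ell_p}\big).
	\end{align*}
	Apply \eqref{eq:wick} with $\xi_{2u-1}=\overline{a_{\ell_uj_u}}$ and $\xi_{2u}=a_{\ell_uj_{u+1}}$. Here $\E(\xi_v\xi_w)=1$ if the two variables have the same $\ell$-index and the same $j$-index and, when $\K=\C$, exactly one of them is conjugated. Otherwise $\E(\xi_v\xi_w)=0$.

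	Given $\gamma\in\Gamma$, join $u$ to $u'$ whenever $\gamma$ pairs an element of $\{2u-1,2u\}$ with one of $\{2u'-1,2u'\}$. The connected components form a partition $\pi_\gamma$ of $[p]$, which has no singletons by the definition of $\Gamma$. The conditions that $\gamma$ imposes on the $\ell$-indices say exactly that $\bl\sim\pi_\gamma$. Let $\omega(\gamma,\bj)\in\{0,1\}$ be the indicator of the remaining conditions. It depends neither on $q$ nor on the frames, and
	\begin{align}\label{eq:expansion}
		\E\tr X_T^p=\sum_{\bj\in T^p}\sum_{\gamma\in\Gamma}\omega(\gamma,\bj)\,\tr\Big(\sum_{\bl\sim\pi_\gamma}M^{\bj}_{1,\ell_1}\cdots M^{\bj}_{p,\ell_p}\Big).
	\end{align}

	The matrix $Y$ is the instance of \eqref{eq:blocks} in which $q=m$ and every $b_{\ell j}$ is the scalar $m^{-1/2}$. In that instance the innermost sum has $m^{\abs{\pi_\gamma}}$ terms, each equal to $m^{-p}$. Hence
	\begin{align}\label{eq:expansionY}
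		\E\tr Y^p=\sum_{\bj\in T^p}\sum_{\gamma\in\Gamma}\omega(\gamma,\bj)\,m^{\abs{\pi_\gamma}-p}.
	\end{align}
	For general frames, \eqref{eq:model} gives $\norm{M^{\bj}_{u,\ell}}\leq1/m$ and
	\begin{align*}
		\sum_\ell M^{\bj}_{u,\ell}(M^{\bj}_{u,\ell})^*=\sum_\ell\norm{b_{\ell j_{u+1}}}_2^2\,b_{\ell j_u}b_{\ell j_u}^*\preceq\frac1m\id,
	\end{align*}
	and likewise with the adjoint on the left. Lemma \ref{lem:partition} therefore applies. Each trace on the right of \eqref{eq:expansion} is taken in dimension at most $k^*$, so its modulus is at most $k^*m^{\abs{\pi_\gamma}-p}$. Comparing with \eqref{eq:expansionY} term by term proves the lemma.
\end{proof}

\subsection{The Tail Bound}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
	The unit sphere of $\R^d$ has a $\frac14$-net with at most $9^d$ points (Vershynin 2012 \cite[Lemma 5.2]{Vershynin}). So the unit sphere of $\K^t$ has a $\frac14$-net $\calN$ with $\abs{\calN}\leq81^t$. Moving a unit vector $x$ to the nearest point of $\calN$ changes $x^*Yx$ by at most $\frac12\norm{Y}$, whence $\norm{Y}\leq2\max_{x\in\calN}\abs{x^*Yx}$.

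	For fixed $x\in\calN$, we have $x^*Yx=\frac1m\sum_{\ell\in[m]}(\abs{g_\ell}^2-1)$ with independent standard Gaussians $g_\ell=(Gx)_\ell$. Put $\beta=2$ if $\K=\R$ and $\beta=1$ if $\K=\C$. For $\abs{\theta}\leq\frac14$,
	\begin{align*}
		\log\E e^{\theta(\abs{g_\ell}^2-1)}=-\theta-\tfrac1\beta\log(1-\beta\theta)\leq\frac{\beta\theta^2}{2(1-\beta\abs{\theta})}\leq2\theta^2.
	\end{align*}
	Let $\lambda=\delta m/16$. Taking $\theta=\pm\delta/8$ gives $\E\cosh(2\lambda\,x^*Yx)\leq e^{\delta^2m/32}$.

	The power series of $\cosh$ has only even powers and positive coefficients, so we may sum Lemma \ref{lem:comparison} over it:
	\begin{align*}
		\E\cosh(\lambda\norm{X_T})&\leq\E\tr\cosh(\lambda X_T)\leq k^*\,\E\tr\cosh(\lambda Y)\\
		&\leq k^*t\sum_{x\in\calN}\E\cosh(2\lambda\,x^*Yx)\leq k^*t\,81^te^{\delta^2m/32}.
	\end{align*}
	Since $\cosh(\lambda\delta)\geq\frac12e^{\delta^2m/16}$ and $2t\,81^t\leq162^t\leq e^{6t}$, Markov's inequality completes the proof.
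\end{proof}

\end{document}
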